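# Topological Anderson phase in the exact ground state of a topological superconductor with Hubbard interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the solvable two-dimensional topological superconductor with Hubbard interaction $U$ and a random mass of mean $m$ and width $W$. Deng and He found numerically that disorder can make this model topological, with its conserved Ising fields fixed in an antiferromagnetic pattern. We prove that the disorder-induced phase exists in the thermodynamic limit of the true ground state, with no assumption about these fields. For $m$ slightly above 2 and a range of small nonzero $U$, the Chern number takes the values 0, 2 and 0 as $W$ grows, and correlations decay at least stretched-exponentially in all three regimes. The first change is located asymptotically in the window $W^2=18\sqrt3\,(m-2\pm|U|/4)$. No spectral gap is assumed. The main tool is a Wegner estimate derived from the minimality of the many-body energy.

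## I. Introduction

Superconductors with a flat Majorana band remain solvable when a Hubbard interaction is added [1–3]. As in Kitaev's honeycomb model [4], the interaction becomes a coupling between free fermions and conserved Ising fields. One problem survives this reduction, namely to decide which configuration of the fields has the lowest energy.

Disorder can turn a trivial insulator into a topological one [5], an effect usually explained by a Born renormalization of the mass [6]. Deng and He [7] observed it in the interacting model of Ref. [3] on $40\times40$ lattices. They used an antiferromagnetic configuration of the fields, supported by a numerical check. Related interacting phases have been found in Haldane models by mean-field theory and by diagonalizing small clusters [8–10].

The closest rigorous work concerns free particles. Bal and Dang [11] treated the effect by homogenization. Bal [12] proved that an interface index for random continuum operators takes its Born value even when rare regions fill the gap, without addressing localization. Localization is known for several free topological and non-monotone models [13–15]. In Hartree–Fock theory it has been proved under a gap assumption [16] and at positive temperature [17]. We know of no published proof of a topological Anderson phase in an exact interacting ground state.

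Here we give such a proof for the model of Ref. [7]. There are three obstacles. Rare regions close the gap of the free model, so stability theorems for gapped systems do not apply. The minimizing fields depend on the disorder everywhere, so distant regions are not independent. Finally, the random mass multiplies a Pauli matrix, so a level need not move when the disorder is varied.

Section II introduces the model and its ground states. Section III states three estimates, which are combined in Section IV to give the phase diagram. Section V concludes. The estimates are derived in the appendices.

## II. The model and its ground states

At the flat-band point $\Delta=1$, the Hamiltonian of Ref. [7] can be written as

$$
H=\frac12\sum_{\mathbf k,s}\Psi_{\mathbf ks}^\dagger H_{\rm TS}\Psi_{\mathbf ks}
+\sum_{n,j}U_n\Big(c^\dagger_{nj\uparrow}c_{nj\uparrow}-\frac12\Big)\Big(c^\dagger_{nj\downarrow}c_{nj\downarrow}-\frac12\Big),\tag{1}
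$$

$$
H_{\rm TS}=(R_1\Gamma_{31}+R_2\Gamma_{32}+R_3\Gamma_{03})(1-\Gamma_{13}).
$$

Here $j=1,2$ labels orbitals, $s$ labels spin, $\Psi$ is the Nambu spinor, and $\Gamma_{ij}=\tau_i\otimes\sigma_j$. The coefficients are $R_1=m+\cos k_x+\cos k_y$, $R_2=\sin k_x$ and $R_3=\sin k_y$. The prefactor $\frac12$ reproduces the one-particle matrices and the phase diagram of Ref. [7]. Omitting it only replaces $U/4$ by $U/8$ below.

Introduce Majorana operators by $c_{n1s}=a_{n1s}+ib_{n1s}$ and $c_{n2s}=b_{n2s}+ia_{n2s}$. Set

$$
f_{nj}=b_{nj\uparrow}+ib_{nj\downarrow},\qquad D_{nj}=-4ia_{nj\uparrow}a_{nj\downarrow}.
$$

The $f_{nj}$ are canonical fermions, and the $D_{nj}=\pm1$ are conserved. The matrix $H_{\rm TS}$ is supported on $\Gamma_{13}=-1$. There it equals $2\mathbf R\cdot\boldsymbol\sigma$, and $\Psi$ has components $\sqrt2(ib_1,b_2)$. Each Hubbard term equals $\frac12U_nD_{nj}(f^\dagger_{nj}f_{nj}-\frac12)$. Allowing the mass to depend on the site, we obtain

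$$
H=2f^\dagger hf-\operatorname{Tr}h,\qquad
(h\psi)_n=\sigma_2\Big(m_n\psi_n+\sum_e\Pi_e\psi_{n+e}\Big)+u_nD_n\psi_n .\tag{2}
$$

In this formula $u_n=U_n/4$, $D_n=\operatorname{diag}(D_{n1},D_{n2})$, the vector $e$ runs over $\pm\hat x,\pm\hat y$, and

$$
\Pi_{\pm\hat x}=\tfrac12(1\pm\sigma_3),\qquad \Pi_{\pm\hat y}=\tfrac12(1\pm\sigma_1).
$$

The hopping part $T$ of $h$ is a sum of two unitaries, so $\|T\|\le2$.

Let $h_\mu$ denote the operator with constant mass $\mu$ and $u_n=0$. This is the Qi–Wu–Zhang model [18]. We orient the plane so that its Chern number is $\nu_\mu=1$ for $0<\mu<2$. For $\mu>2$ we have $\nu_\mu=0$.

The masses are $m_n=m+\omega_n$, with the $\omega_n$ independent and uniform on $[-W/2,W/2]$. The couplings may be constant, or independent and identically distributed and independent of the masses. In either case we assume

$$
0<u_-\le|u_n|\le u_+ .
$$

On an $N\times N$ torus the ground-state energy is $2\mathcal E$, where

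$$
\mathcal E=\min_D\ \min_{0\le\gamma\le1}\operatorname{Tr}\big[h(\gamma-\tfrac12)\big].\tag{3}
$$

The inner minimum is attained at the Fermi projector $P=1_{h<0}$. For each sample we choose a minimizing $D$ uniformly at random, or by any other translation-covariant rule.

A **ground-state ensemble** is any weak limit point, as $N\to\infty$, of the joint law of $(m_n,u_n,D_n)$. Such limits exist by compactness and are translation invariant. We write $\mathbb P$ and $\mathbb E$ for probability and expectation. Our results hold for every ground-state ensemble.

## III. Analytical methods for disordered ground states

Distances are measured in the maximum norm. The box $B(x,L)$ consists of the sites within distance $L$ of $x$, and $B_L=B(0,L)$. The letters $K$ and $c$ denote positive absolute constants that may change from line to line. An operator *has gap $g$* if its spectrum avoids $(-g,g)$.

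We call an ensemble **localized** if zero is almost surely not an eigenvalue of $h$ and

$$
\mathbb E\|P(x,y)\|\le \text{const}\cdot e^{-|x-y|^{1/7}}.\tag{4}
$$

In each sector the state of the $f$ fermions is Gaussian, so $P$ determines all their correlations.

For the Chern number we use the real-space index

$$
\nu=\operatorname{Tr}(P-ZPZ^\dagger)^3,\qquad C=2\nu,\tag{5}
$$

where $Z$ multiplies by $e^{i\vartheta_n}$ and $\vartheta_n$ is the oriented polar angle of $n$ about $(\frac12,\frac12)$. If $\operatorname{Tr}|P-ZPZ^\dagger|^3<\infty$, then $\nu$ is an integer, equal up to a fixed sign to the Fredholm index of $PZP$ [19]. It is therefore unchanged by compact changes of $P$ or $Z$ and by norm-continuous deformations.

For an ergodic ensemble satisfying (4), $\nu$ agrees with the real-space Chern number [20,21] whose finite-size version is computed in Ref. [7]. The factor 2 in (5) counts the two Bogoliubov–de Gennes blocks $h$ and $-h^{\mathsf T}$.

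The first two estimates involve an integer $\xi\ge\xi_0$, with $\xi_0$ a large absolute constant, such that

$$
u_-,\,u_+,\,W\in[e^{-\xi},e^{\xi}],\qquad |m|\le e^\xi .\tag{6}
$$

A box is **$\varepsilon$-resonant** if it supports a unit vector $\varphi$ with $\|h\varphi\|<\varepsilon$. Although $D$ depends on the whole sample, resonances obey the same type of bound as independent events.

**Lemma 1 (ground-state Wegner estimate).** *There are absolute constants $\alpha>0$ and $r\in\mathbb N$ with the following property. Assume (6), $L\ge1$ and $\varepsilon^{-\alpha}\ge Le^\xi$. If the boxes $B(x_i,L+r)$, $1\le i\le J$, are disjoint, then*

$$
\mathbb P\big(\text{every }B(x_i,L)\text{ is }\varepsilon\text{-resonant}\big)\le\varepsilon^{\alpha J}.\tag{7}
$$

*This holds on all sufficiently large tori, in every ground-state ensemble, and in almost every ergodic component of such an ensemble.*

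The derivation is in Appendix A. A level crossing zero creates a kink in $\mathcal E$ as a function of the masses. Since $\mathcal E$ is concave with bounded slopes, there is room for only a limited amount of such kinks. This idea is related to the convexity argument of Aizenman and Wehr [22], and we implement it by Alexandrov's method of counting supporting planes [23]. We also have to show that the levels do move with the masses, and this is where $U\ne0$ is used.

The second estimate reduces the interacting problem to a free problem with disorder in one box.

**Lemma 2 (finite-volume criterion).** *Assume (6), put $\ell=\xi^{120}$, and let $\mu\in\mathbb R$. Let $h^\circ$ be the operator (2) with $u_n=0$, with the random masses $m_n$ in $B_\ell$, and with mass $\mu$ elsewhere. Suppose that $h^\circ$ has gap $u_++1/\xi$ with probability at least $1-1/\ell$. Then every ground-state ensemble is localized, and $C=2\nu_\mu$ almost surely.*

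Appendix B derives this by a multiscale analysis of the type introduced in Refs. [24,25], with Lemma 1 replacing independence.

The third estimate controls the error of the Born approximation. Define

$$
\widetilde m=m-\frac{W^2}{18\sqrt3},\qquad \delta=\widetilde m-2 .\tag{8}
$$

**Lemma 3 (Born mass).** *Let $W$ be smaller than an absolute constant, $|m-2|\le\frac14$ and $|\delta|\ge W^{5/2}$. Take $\mu=\widetilde m$, $\xi=\lceil\exp(W^{-1/5})\rceil$ and $\ell=\xi^{120}$. With probability at least $1-1/\ell$, the operator $h^\circ$ has gap*

$$
|\delta|-KW^{3/4}(|\delta|+W^2).
$$

Appendix C proves this with two correctors, in the spirit of the homogenization arguments of Refs. [11,12].

## IV. Results

**Theorem.** *There is an absolute constant $W_0>0$ such that the following statements hold for every ground-state ensemble.*

*(a) Let $0<W\le W_0$ and $|m-2|\le\frac14$, and suppose that*

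$$
\exp\big(-e^{W^{-1/5}}\big)\le u_-\le u_+\le|\delta|-\sqrt W\,(|\delta|+W^2).\tag{9}
$$

*Then the ensemble is localized, and almost surely*

$$
C=\begin{cases}2,& m<2+W^2/(18\sqrt3),\\[2pt] 0,& m>2+W^2/(18\sqrt3).\end{cases}
$$

*(b) For arbitrary $m$ and $0<u_-\le u_+<\infty$ there is a $W_1$ such that, for $W\ge W_1$, the ensemble is localized and $C=0$ almost surely.*

*Proof.* (a) Condition (9) forces $|\delta|\ge W^{5/2}$, so Lemma 3 applies. Its value of $\xi$ satisfies (6). The gap it provides exceeds $u_+$ by at least

$$
(\sqrt W-KW^{3/4})(|\delta|+W^2)\ge \tfrac12W^{5/2}\ge1/\xi .
$$

Lemma 2 then gives localization and $C=2\nu_{\widetilde m}$.

(b) Take $\xi=\lceil\ln W\rceil$ and $\mu=u_++3$. Condition (6) holds for large $W$. If $|m_n|\ge u_++3$ throughout $B_\ell$, then $h^\circ$ has gap $u_++1$, because $\|T\|\le2$. This event fails with probability at most $9\ell^2(2u_++6)/W$, which is below $1/\ell$ for large $W$. Lemma 2 applies with $\nu_\mu=0$. ∎

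We now fix the clean Hamiltonian and increase only the disorder, as in Ref. [7].

**Corollary.** *Fix $0<\theta<1$. Let $t=m-2>0$ be sufficiently small, and let $U=4u$ be constant with $e^{-1/t}\le|u|\le t/2$. Then every ground-state ensemble is localized in each of the following ranges, and almost surely*

$$
C=\begin{cases}
0,& 0\le W^2\le(1-\theta)\,18\sqrt3\,(t-|u|),\\[2pt]
2,& (1+\theta)\,18\sqrt3\,(t+|u|)\le W^2\le[\ln(1/t)]^{-10},\\[2pt]
0,& W\ge W_1(m,U).
\end{cases}\tag{10}
$$

*Proof.* At $W=0$ the operator $h$ has gap $t-|u|$ for every $D$, and it keeps this gap as $u$ is switched off. Hence $P$ decays exponentially and $C=0$.

For $W>0$ in the first two ranges we have $e^{W^{-1/5}}\ge1/t$, which gives the lower bound in (9). For the upper bound, put $\kappa=W^2/(18\sqrt3)$. In the first range $\delta-|u|\ge\theta t/2$, while $\sqrt W(|\delta|+W^2)\le Kt^{5/4}$. In the second range $\delta<0$ and $|\delta|-|u|\ge\theta\kappa/2$, while $\sqrt W(|\delta|+W^2)\le K\sqrt W\kappa$. So (9) holds in both ranges for small $t$. The third range is part (b). ∎

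The middle range of (10) is the topological Anderson phase. The interacting system is trivial without disorder, and its exact ground state has $C=2$ once the disorder is present. If in addition $|U|\ll m-2$, the two sides of the first transition meet asymptotically at

$$
W_c=\big[18\sqrt3\,(m-2)\big]^{1/2}\,(1+o(1)).
$$

## V. Conclusion

The disorder-induced topological phase reported in Ref. [7] exists in the thermodynamic limit of the interacting model. It does not depend on the pattern of the conserved fields, and it tolerates random Hubbard couplings. The Born approximation gives its boundary up to the uncertainty in (10). Strong mass disorder destroys it at every nonzero interaction strength.

The result has limits. The constant $W_0$ is not computed, so we make no claim about the particular values $m=2.2$, $U=1.2$ used in Ref. [7]. We do not treat the transition near $U=4$ driven by coupling disorder alone. We also do not describe the critical regions, or the doubly exponentially small couplings excluded by (9).

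## Appendix A: Derivation of the Wegner estimate

### 1. Zero modes couple to the mass

Call $\psi:B_{r+1}\to\mathbb C^2$ a *null solution* if $\psi_0\ne0$ and

$$
(h\psi)_n=0,\qquad\psi_n^\dagger\sigma_2\psi_n=0\qquad(n\in B_r).
$$

The second condition says that each $\psi_n$ is a phase times a real vector.

**Claim.** *There is an absolute $r$ such that, for any $D$ and any nonzero $u_n$, the set of mass vectors in $\mathbb R^{B_r}$ that admit a null solution has empty interior.*

Write $\Pi_e=v_ev_e^{\mathsf T}$ with real unit vectors $v_e$, and put $\psi_n^e=v_e^{\mathsf T}\psi_n$. Then $v_e\perp v_{-e}$ and $\sigma_2v_e=\pm iv_{-e}$. For perpendicular directions $e,e'$ we have $(v_e^{\mathsf T}v_{e'})^2=\frac12$.

Suppose the set has interior points. By semialgebraic selection and generic smoothness [26], there is a $C^1$ family of null solutions over an open set of masses. Shrink this set until each component $\psi_n^e$ vanishes either everywhere or nowhere on it. Fix a point of the set. A variation $\dot m$ of the masses induces a variation $\dot\psi$ satisfying

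$$
\dot m_n\psi_n+(m_n+u_n\sigma_2D_n)\dot\psi_n+\sum_e\Pi_e\dot\psi_{n+e}=0,\qquad
\operatorname{Re}\,\psi_n^\dagger\sigma_2\dot\psi_n=0.\tag{A1}
$$

Let $S(\rho)$ be the number of sites in $B_\rho$ with $\psi_n\neq0$. Fix $2\le\rho\le r$ and put $w=S(\rho+1)-S(\rho-1)$. The variations for which $\dot\psi=0$ on $B_{\rho+1}\setminus B_{\rho-1}$ form a subspace $\mathcal V\subset\mathbb R^{B_r}$. Its codimension is at most $4w$, since $\dot\psi_n=0$ wherever $\psi_n=0$.

For each of the eight ordered pairs $e\perp e'$, order the sites by their *level* $(e+e')\cdot n$, breaking ties by $e'\cdot n$. By Gaussian elimination, all but at most $4w$ sites are the position of the first nonzero entry of some $\dot m\in\mathcal V$. Call a site *free* if this is true for all eight orders. At most $32w$ sites are not free.

Let $n\in B_{\rho-1}$ be free. Fix $e\perp e'$ and take $\dot m\in\mathcal V$ whose first nonzero entry is $\dot m_n=1$. Then $\dot\psi_z=0$ at every $z\in B_{\rho+1}$ whose level is at most that of $n$. Outside $B_{\rho-1}$ this holds by the definition of $\mathcal V$. Inside, we use induction on the level. Equation (A1) at $z-e$ reduces to

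$$
\Pi_e\dot\psi_z+\Pi_{e'}\dot\psi_{z-e+e'}=0,
$$

and the two terms vanish separately because $v_e$ and $v_{e'}$ are independent. The equation at $z-e'$ similarly gives $\Pi_{e'}\dot\psi_z=0$. Hence $\dot\psi_z=0$.

The site $n+e-e'$ has the same level as $n$ and precedes it, so its equation gives $\Pi_{e'}\dot\psi_{n+e}=0$. The equation at $n$ reads $\psi_n+\Pi_e\dot\psi_{n+e}+\Pi_{e'}\dot\psi_{n+e'}=0$. Applying $\Pi_{-e'}$ yields

$$
\dot\psi_{n+e}=-2\Pi_{-e'}\psi_n .
$$

Both signs of $e'$ are allowed. We obtain two rules, valid at every free $n\in B_{\rho-1}$ and for all $e\perp e'$:

(i) If $\psi_n^{e'}\ne0$, then $\psi_{n+e}^{e}$ and $\psi_{n+e}^{-e}$ are nonzero. Indeed, they have nonzero variation, so they do not vanish identically.

(ii) The product $\overline{\psi_{n+e}^{-e'}}\,\psi_n^{e'}$ is real. This follows from the second equation in (A1).

Now suppose that $n\in B_{\rho-2}$, that $\psi_n\ne0$, and that $n$ and its four neighbors are free. For every $e$, at least one $e'\perp e$ has $\psi_n^{e'}\neq0$, so $\psi_{n+e}\ne0$ by (i). Applying (i) from each neighbor back to $n$ shows that all four components $\psi_n^e$ are nonzero. Rule (ii) then shows that $\psi_n$ and its four neighbors become real after multiplication by one common phase. With this phase removed, consider

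$$
m_n\psi_n+\sum_e\Pi_e\psi_{n+e}=-u_n\sigma_2D_n\psi_n .
$$

The left side is real, while the right side is imaginary and nonzero. This is a contradiction.

Thus every site counted by $S(\rho-2)$ is equal or adjacent to a site that is not free. It follows that $S(\rho-2)\le160w$, and hence

$$
S(\rho+1)\ge\tfrac{161}{160}\,S(\rho-2).
$$

Since $S(0)=1$, we get $(161/160)^j\le S(3j)\le(6j+1)^2$ whenever $3j\le r+1$. This is impossible for a large enough $r$, which proves the claim.

### 2. A quantitative form

For masses and couplings on $B_r$, define

$$
F=\min_{D,\psi}\Big[\max_{B_r}|(h\psi)_n|+\max_{B_r}|\psi_n^\dagger\sigma_2\psi_n|\Big],
$$

where $|\psi_0|=1$ and $|\psi_n|\le1$ on $B_{r+1}$. This function is continuous and semialgebraic. There are finitely many $D$, so by the claim $F$ cannot vanish on a whole cube of masses when all $u_n\ne0$.

Let $d=|B_r|$ and $\Lambda\ge2$. Take the maximum of $F$ over the cube $(m_n)+[0,1/\Lambda]^d$, and then minimize over $|m_n|\le\Lambda$ and $1/\Lambda\le|u_n|\le\Lambda$. By compactness the result is a positive, nonincreasing, semialgebraic function of $\Lambda$. Such a function is at least $\Lambda^{-A}$ for some absolute $A\ge1$ [26].

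Fix couplings in this range. Let $\mathcal Z_0$ be the set of mass vectors with $F<\Lambda^{-A}$. Let $\mathcal Z_i$ consist of the points whose forward segment of length $1/\Lambda$ in the $i$-th coordinate lies in $\mathcal Z_{i-1}$. We have just shown that $\mathcal Z_d$ does not meet $[-\Lambda,\Lambda]^d$.

By uniform finiteness in semialgebraic families [26], each $\mathcal Z_{i-1}$ meets any coordinate line in at most $K$ intervals. Therefore $\mathcal Z_{i-1}\setminus\mathcal Z_i$ meets each line in direction $i$ in length at most $K/\Lambda$. If $|m|+W/2\le\Lambda$, summing over $i$ gives

$$
\mathbb P(F<\Lambda^{-A})\le\frac{K}{\Lambda W}.\tag{A2}
$$

### 3. Counting supporting planes

Work on a torus. Fix distinct sites $y_1,\dots,y_j$, all the couplings, and all the masses except $\mathbf t=(m_{y_1},\dots,m_{y_j})\in I^j$. Here $I$ is the interval of length $W$ on which the masses are distributed.

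Let $\mathcal A$ be the set of $\mathbf t$ for which some minimizing $D$ admits unit vectors $\varphi_1,\dots,\varphi_j$ with disjoint supports and

$$
\|h\varphi_i\|<\varepsilon,\qquad|\beta_i|\ge s,\qquad\beta_i=\varphi_i(y_i)^\dagger\sigma_2\varphi_i(y_i).
$$

We show that

$$
\mathbb P(\mathcal A)\le\Big(\frac{300\,\varepsilon}{s^2W}\Big)^j.\tag{A3}
$$

Given $\mathbf t\in\mathcal A$, put $Q=1-\sum_i|\varphi_i\rangle\langle\varphi_i|$ and consider the trial density matrices

$$
\gamma_\lambda=QPQ+\sum_i\lambda_i|\varphi_i\rangle\langle\varphi_i|,\qquad\lambda\in\{0,1\}^j .
$$

They satisfy $0\le\gamma_\lambda\le1$. The trace norm of $h-QhQ$ is at most $2j\varepsilon$, so their energies in (3) exceed $\mathcal E(\mathbf t)$ by at most $3j\varepsilon$.

At fixed $D$ and $\gamma_\lambda$, the energy is affine in the masses. Its slope in $t_i$ is

$$
\operatorname{tr}[\sigma_2\gamma_\lambda(y_i,y_i)]=g_i+\lambda_i\beta_i\in[-1,1],
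$$

with $g_i$ independent of $\lambda$. Consequently, for all $\mathbf t'$ and $\lambda$,

$$
\mathcal E(\mathbf t')\le\mathcal E(\mathbf t)+3j\varepsilon+\sum_i(g_i+\lambda_i\beta_i)(t_i'-t_i).\tag{A4}
$$

For $\mathbf p\in[-1,1]^j$, let $\mathbf t^*(\mathbf p)$ be the lexicographically first maximizer of $\mathcal E(\mathbf t')-\mathbf p\cdot\mathbf t'$ on $I^j$. This map does not depend on $\mathbf t$.

Suppose that $|p_i-g_i-\beta_i/2|\le s/4$ for every $i$. The two available slopes then lie on opposite sides of $p_i$, each at distance at least $s/4$. In (A4) take $\mathbf t'=\mathbf t^*(\mathbf p)$, and choose $\lambda_i$ so that $(g_i+\lambda_i\beta_i-p_i)(t_i^*-t_i)\le0$. This gives

$$
0\le3j\varepsilon-\frac s4\sum_i|t_i^*(\mathbf p)-t_i| .
$$

So each $\mathbf t\in\mathcal A$ lies within $\ell^1$-distance $12j\varepsilon/s$ of $\mathbf t^*(\mathbf p)$, for a set of $\mathbf p$ of volume at least $(s/2)^j$. Fubini's theorem yields

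$$
|\mathcal A|\,(s/2)^j\le2^j\,\frac{(24j\varepsilon/s)^j}{j!}.
$$

With $j!\ge(j/e)^j$ and $|I^j|=W^j$, this proves (A3).

### 4. Completion of the proof

Set $\alpha=1/[8(2A+1)]$, $\Lambda=\varepsilon^{-8\alpha}$ and $V=(2L+1)^2$. Then $\varepsilon=\Lambda^{-2A-1}$ and $\Lambda\ge L^8e^{8\xi}$, so (A2) applies.

Call a box *degenerate* if $F<\Lambda^{-A}$ for the translate of $B_r$ centered at one of its sites. For the boxes in Lemma 1 these events are independent, and each has probability at most $KV/(\Lambda W)$.

Suppose a box is resonant but not degenerate, and let $\varphi$ be its resonant vector. Let $z$ maximize $|\varphi_z|$, so that $|\varphi_z|^2\ge1/V$. Insert $\varphi/|\varphi_z|$ into the definition of $F$ at $z$. Since $\varepsilon\sqrt V\le\frac12\Lambda^{-A}$, some site $y$ of the box satisfies

$$
|\varphi_y^\dagger\sigma_2\varphi_y|\ge s:=\frac{\Lambda^{-A}}{2V}.
$$

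Sum (A3) over the choices of these sites. The probability that $j$ specified boxes are all resonant and nondegenerate is then at most $\varpi^j$, where $\varpi=KV^3/(\Lambda W)$. The same bound holds for $j$ specified boxes being degenerate.

If all $J$ boxes are resonant, at least half of them are of one of these two types. The probability is therefore at most $(16\varpi)^{J/2}$. Finally,

$$
16\varpi\le KL^6e^\xi\varepsilon^{8\alpha}\le Ke^{-5\xi}\varepsilon^{2\alpha}\le\varepsilon^{2\alpha},
$$

which proves (7) on large tori. The event in (7) is open and depends on finitely many coordinates, so the bound passes to weak limits.

For the ergodic components, average the indicator of this event over translations in a growing square. The average converges almost surely to the probability of the event in the component. For each fixed $M$, the fraction of $M$-tuples of translates that overlap tends to zero. By (7), the $M$-th moment of the limit is at most $\varepsilon^{\alpha JM}$. Letting $M\to\infty$ shows that the limit is almost surely at most $\varepsilon^{\alpha J}$. ∎

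## Appendix B: Derivation of the finite-volume criterion

The law of the masses and couplings is ergodic, so almost every ergodic component has that same marginal. We use only countably many instances of (7), and the constants below do not depend on the component. We may therefore assume that the ensemble is ergodic.

Define

$$
L_k=100^k\xi^4,\qquad q_k=e^{-2^k\xi^2},\qquad\varepsilon_k=q_k^{1/2},\qquad p_k=\xi^{-120\cdot2^k}.
$$

The inequalities between these sequences used below hold for all $k\ge0$ once $\xi_0$ is large. In particular, Lemma 1 applies with $L=L_{k+1}$ and $\varepsilon=\varepsilon_k$. Let $\mathcal G$ be the event that $h^\circ$ has gap $u_++1/\xi$.

We use the Combes–Thomas bound [27]. If an operator of the form (2) has gap $g\le1$, then for real $\eta$

$$
\|1_x(h-i\eta)^{-1}1_{\{|z-x|\ge L\}}\|\le(2/g)\,e^{-gL/10}.\tag{B1}
$$

This holds because conjugation by $e^{g|z-x|/10}$ changes $h$ in norm by at most $4(e^{g/10}-1)\le g/2$.

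### 1. Induction on scales

A site $x$ is **$k$-good** if, for every real $\eta\ne0$, each solution of $(h-i\eta)\psi=0$ on $B(x,L_k)$ satisfies

$$
|\psi_x|\le q_k\max_{B(x,L_k+1)}|\psi| .
$$

Otherwise $x$ is $k$-bad. The *shell* of radius $\rho$ about $x$ consists of the sites at distance $\rho$ or $\rho+1$ from $x$.

If $(h-i\eta)\psi=\zeta$ on $B=B(x,\rho)$, then

$$
(h-i\eta)1_B\psi=1_B\zeta+[T,1_B]\psi .\tag{B2}
$$

The last term is supported on the shell and has norm at most $10\rho\max_{\rm shell}|\psi|$. Also $\|(h-i\eta)\varphi\|\ge\|h\varphi\|$ for every $\varphi$. So if $B$ lies in a box that is not $\varepsilon_k$-resonant,

$$
\max_B|\psi|\le\varepsilon_k^{-1}\Big(\|\zeta\|+10\rho\max_{\rm shell}|\psi|\Big).\tag{B3}
$$

We prove by induction that any $J$ sites at mutual distances at least $4L_k$ satisfy

$$
\mathbb P(\text{all are }k\text{-bad})\le p_k^J .\tag{B4}
$$

For $k=0$, suppose the masses in $B(x,L_0)$ are the restriction of some configuration in the translate of $\mathcal G$ to $x$. Whatever $D$ is, $h$ then agrees on this box with an operator of gap $1/\xi$. By (B1) and (B2), $x$ is 0-good, since $20\xi^5e^{-\xi^3/10}\le q_0$. This condition depends only on the masses in $B(x,L_0)$ and fails with probability at most $p_0$. Independence gives (B4).

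For the inductive step, suppose $B(x,L_{k+1})$ is not $\varepsilon_k$-resonant, and let $\psi$ solve the homogeneous equation there. Put $\rho_j=5jL_k$ and $M_j=\max_{B(x,\rho_j)}|\psi|$. If $1\le j\le16$ and every site in the shell of radius $\rho_j$ is $k$-good, then (B3) gives

$$
M_j\le10L_{k+1}q_k^{1/2}M_{j+1}\le q_k^{1/4}M_{j+1}.
$$

Eight such shells make $x$ a $(k+1)$-good site. So for a $(k+1)$-bad site $x$ there are two alternatives. Either $B(x,L_{k+1})$ is resonant, or it contains nine $k$-bad sites in different shells, at mutual distances at least $4L_k$.

Take $J$ sites that are $(k+1)$-bad and at mutual distances at least $4L_{k+1}$. At least half of them share one alternative. Lemma 1 and (B4) bound the probability by $(16\varpi)^{J/2}$, where now

$$
\varpi=\max\{\varepsilon_k^\alpha,\ (9L_{k+1}^2p_k)^9\}.
$$

Since $16\varpi\le p_k^4=p_{k+1}^2$, the induction is complete.

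### 2. Decay of the Fermi projector

Call $x$ **$k$-regular** if $B(x,L_{k+1})$ is not $\varepsilon_k$-resonant, and $x$ and all sites in its shell of radius $5L_k$ are $k$-good. This fails with probability at most $p_k^{1/2}$.

Put $G(\eta)=(h-i\eta)^{-1}$ and $\eta_k=q_k^{3/4}$. We approximate $P$ by

$$
\chi_k(h)=\frac12-\frac1\pi\arctan\frac h{\eta_k}
=\frac12-\frac1{2\pi}\int_{\eta_k}^\infty[G(\eta)+G(-\eta)]\,d\eta .
$$

For real $E$ we have $|1_{E<0}-\chi_k(E)|\le\eta_k/|E-i\eta_k|$.

Let $x$ be $k$-regular, let $\zeta$ be a unit vector supported at $x$, and put $\psi=G(\eta_k)\zeta$. On the shell of radius $5L_k$, goodness gives $|\psi|\le q_k/\eta_k$. Then (B3) yields

$$
\eta_k^2\|\psi\|^2=\eta_k\operatorname{Im}\langle\zeta,\psi\rangle\le q_k^{1/4}+50L_kq_k^{1/2}\le2q_k^{1/4}.
$$

It follows that

$$
\|1_x(P-\chi_k(h))\|\le2q_k^{1/8}.\tag{B5}
$$

The same bound holds with $P-\chi_k(h)$ replaced by the projector onto $\ker h$. By the Borel–Cantelli lemma, this kernel is almost surely trivial.

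Let $G_{\rm d}$ be the resolvent of the on-site part of $h$. The resolvent identity gives

$$
\|G(\eta)-G_{\rm d}(\eta)\|\le2/\eta^2.\tag{B6}
$$

If $|x-y|>L_k+1$, the columns of $G$ at $y$ solve the homogeneous equation on $B(x,L_k)$. By (B6) they are bounded by $2/\eta^2$ on $B(x,L_k+1)$. Goodness of $x$ therefore gives $\|G(x,y;\eta)\|\le2q_k/\eta^2$. Integrating over $\eta$ and using (B5), we find

$$
\|P(x,y)\|\le3q_k^{1/8}\qquad(x\ k\text{-regular},\ |x-y|>L_k+1).\tag{B7}
$$

Hence $\mathbb E\|P(x,x+b)\|\le d(b)$, where $d(b)=1$ for $|b|\le L_0+1$, and $d(b)=2p_k^{1/2}$ for $L_k+1<|b|\le L_{k+1}+1$. Since $100^{1/7}<2$, this proves (4).

At each fixed $k$ the same estimates hold on all large tori. Moreover, $\chi_k(h)$ is a uniform limit of polynomials in $h$. So (B5) also shows that the finite-volume ground-state correlation matrices converge in distribution to $P$, along the sequence that defines the ensemble.

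### 3. The value of the index

Put $\Theta=P-ZPZ^\dagger$. Its kernel satisfies

$$
\|\Theta(x,x+b)\|\le K\frac{|b|}{1+|x|}\|P(x,x+b)\| .
$$

Splitting a random operator $O$ into diagonals, as in Ref. [21], gives

$$
\|O\|_*:=(\mathbb E\operatorname{Tr}|O|^3)^{1/3}\le\sum_b\Big(2\sum_x\mathbb E\|O(x,x+b)\|^3\Big)^{1/3}.\tag{B8}
$$

Since $\sum_b|b|\,d(b)^{1/3}\le K\xi^{12}$, we obtain $\|\Theta\|_*\le K\xi^{12}$. Thus $\nu$ is almost surely a well-defined integer. A translation changes $Z$ by a compact operator, so ergodicity makes $\nu$ almost surely constant.

On $\mathcal G$, let $h'=h^\circ+uD$, with the same couplings and fields as $h$. This operator has gap $1/\xi$ and keeps it as $uD$ is switched off. Also $h^\circ-h_\mu$ has finite rank, so $h_\mu$ is gapped and their Fermi projectors differ by a compact operator. The Fermi projector $P'$ of $h'$ therefore has index $\nu_\mu$.

For $h'$, every site is 0-good and no box is $\varepsilon_k$-resonant. The deterministic part of the induction shows that every site is $k$-regular for every $k$. So (B7) gives $\|P'(x,x+b)\|\le d(b)$.

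On $\mathcal G$, each $x\in B_{\ell/2}$ is 0-regular for both operators, because they agree on $B_\ell$. The columns of $G-G'$ solve the homogeneous equation on $B(x,L_0)$. By (B6) they are bounded by $4/\eta^2$ on $B(x,L_0+1)$. Integration and (B5) give

$$
\|(P-P')(x,y)\|\le6q_0^{1/8}\qquad(x\in B_{\ell/2},\ y\in\mathbb Z^2).
$$

Let $\Theta'=P'-ZP'Z^\dagger$. Apply (B8), treating the rows inside and outside $B_{\ell/2}$ separately. Since $\sum_{|x|>\ell/2}(1+|x|)^{-3}\le K/\ell$, we get

$$
\|1_{\mathcal G}\Theta'\|_*\le K\xi^{12},\qquad
\|1_{\mathcal G}(\Theta-\Theta')\|_*\le K\xi^{12}\big(q_0^{1/12}+\ell^{-1/3}\big).
$$

Hölder's inequality applied to $\operatorname{Tr}\Theta^3-\operatorname{Tr}\Theta'^3$ now yields

$$
\mathbb P(\mathcal G)\,|\nu-\nu_\mu|\le K\xi^{36}\big(q_0^{1/12}+\xi^{-40}\big)<\tfrac12 .
$$

As $\mathbb P(\mathcal G)\ge\frac12$ and both indices are integers, $\nu=\nu_\mu$. ∎

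## Appendix C: Derivation of the Born mass

### 1. The clean Green function

Conjugation by $(-1)^{n_x+n_y}$ reverses the sign of the hopping and moves the Dirac point to $\mathbf k=0$. Put $g_x=1-\cos k_x$, $g_y=1-\cos k_y$ and $\mu=2+\delta$. For $|\delta|\le\frac12$,

$$
h_\mu(\mathbf k)^2=\delta^2+2(\mu-1)(g_x+g_y)+2g_xg_y\ge\delta^2+g_x+g_y .
$$

Let $(\nabla_e\varphi)_n=\varphi_{n+e}-\varphi_n$, and let $G_\mu(n)$ be the kernel of $h_\mu^{-1}$. Then

$$
|\delta|\|\varphi\|\le\|h_\mu\varphi\|,\qquad
\|\nabla_e\varphi\|\le\sqrt2\,\|h_\mu\varphi\|,\qquad
\sum_n\|G_\mu(n)\|^2\le K\ln\frac1{|\delta|}.\tag{C1}
$$

The sine terms are odd, so $G_\mu(0)=I(\mu)\sigma_2$, where $I(\mu)$ is the Brillouin-zone average of $R_1/|\mathbf R|^2$ at mass $\mu$. The $\mu$-derivative of this integrand is bounded by $|\mathbf R|^{-2}$. Hence

$$
|I(\mu)-I(2)|\le K|\delta|\ln(1/|\delta|).\tag{C2}
$$

At $\mu=2$, in the original momenta and with $a=2+\cos k_x$, the integrand is $(a+\cos k_y)/[2(a\cos k_y+2a-1)]$. Integrating over $k_y$ first gives

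$$
I(2)=\frac1{2\sqrt3}+\frac1{2\pi}\int_1^3\frac{(1-1/a)\,da}{\sqrt{(3a-1)(3-a)}}
=\frac1{2\sqrt3}+\frac1{2\pi}\cdot\frac{2\pi-\pi}{3\sqrt3}=\frac2{3\sqrt3}.
$$

So the shift in (8) is $\kappa=m-\widetilde m=W^2I(2)/12$.

### 2. The correctors

Take $\mu=\widetilde m$. Write $B=B_\ell$ and set $\omega_n=0$ outside $B$, so that $h^\circ=h_\mu+\sigma_2(\omega+\kappa1_B)$. Put $\kappa'=W^2I(\mu)/12$ and define the $2\times2$ matrices

$$
X_n=\sum_{z\in B}G_\mu(n-z)\sigma_2\,\omega_z,\qquad
Y_n=\sum_{z\in B}G_\mu(n-z)\sigma_2\,(\omega_zX_z-\kappa').
$$

The entries of $X_n$ are linear forms in $\omega$. By (C1) and $|\delta|\ge W^{5/2}$, their squared coefficients sum to at most $K\ln(1/W)$.

Since $\mathbb E[\omega_zX_z]=\kappa'$, the entries of $Y_n$ are centered quadratic forms in $\omega$. Their coefficient matrices have Hilbert–Schmidt norm at most $K\ln(1/W)$.

The Hoeffding and Hanson–Wright inequalities [28] therefore show that, at each $n$, the bounds

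$$
\|X_n\|\le W^{3/4},\qquad\|Y_n\|\le W^{7/4}\tag{C3}
$$

fail with probability at most $K\exp[-cW^{-1/4}/\ln(1/W)]$. Because $\ln\ell\le KW^{-1/5}$, they hold throughout $B_{2\ell}$ with probability at least $1-1/\ell$ when $W$ is small.

On this event they also hold outside $B_{2\ell}$. There, (B1) bounds both sums by $K\ell^2W^{-5/2}\exp(-W^{5/2}\ell/10)$.

### 3. The gap

For a matrix-valued function $M$ and a spinor $\varphi$, the lattice product rule reads

$$
(h_\mu(M\varphi))_n=(h_\mu M)_n\varphi_n-\sum_e\sigma_2\Pi_eM_{n+e}(\nabla_e\varphi)_n .
$$

By construction, $h_\mu X=\sigma_2\omega$ and $h_\mu Y=\sigma_2(\omega X-\kappa'1_B)$. The terms $\sigma_2\omega\varphi$ and $\sigma_2\omega X\varphi$ cancel in $h^\circ(1-X+Y)\varphi$, leaving the exact identity

$$
\begin{aligned}
\big(h^\circ(1-X+Y)\varphi\big)_n={}&(h_\mu\varphi)_n+\sum_e\sigma_2\Pi_e(X-Y)_{n+e}(\nabla_e\varphi)_n\\
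&+1_B(n)\,\sigma_2\big[\kappa-\kappa'-\kappa X_n+(\omega_n+\kappa)Y_n\big]\varphi_n .
\end{aligned}
$$

By (C1) and (C2), $|\kappa-\kappa'|\,\|\varphi\|\le KW^2\ln(1/W)\,\|h_\mu\varphi\|$. Using (C1) and (C3) for the remaining terms, we obtain

$$
\|h^\circ(1-X+Y)\varphi\|\ge(1-KW^{3/4})\|h_\mu\varphi\|-KW^{11/4}\|\varphi\| .
$$

The multiplication operator $1-X+Y$ is invertible and has norm at most $1+2W^{3/4}$. Together with $\|h_\mu\varphi\|\ge|\delta|\|\varphi\|$, this gives the gap stated in Lemma 3. ∎
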